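\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\tf}{\tilde f}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\textup{\alph{enumi})}}

\begin{document}

\title[Sharp directional decay for L\'evy operators]{Sharp directional decay of resolvent kernels and Schr\"odinger eigenstates for L\'evy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

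\begin{abstract}
Consider a symmetric L\'evy operator whose L\'evy density has a radial profile satisfying a convolution condition. Without assuming scaling or rotational symmetry, we find the exponential decay rate of the resolvent kernel for every spectral parameter and every direction. We determine exactly when the kernel is comparable with the L\'evy density and exactly when it has Ornstein--Zernike decay. For exponential profiles with power-like corrections we estimate the heat kernel up to a multiplicative constant at all times, and for power corrections we compute the order of the resolvent kernel in all remaining directions. These may fill an open set, on which a third type of decay occurs. The estimates carry over to ground states of Schr\"odinger operators with short-range potentials. This sharpens the main theorems of Kaleta, Schilling and Sztonyk.
\end{abstract}

\maketitle

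\section{Introduction and presentation of results}

Let $p_t$ be the heat kernel of a L\'evy operator $L$ with L\'evy density $\nu$. Carmona, Masters and Simon \cite{CMS} used the resolvent kernel $g_\alpha=\int_0^\infty e^{-\alpha t}p_t\,dt$ to describe the decay of the bound states of $-L+V$. Kaleta, Schilling and Sztonyk \cite{KSS} developed this for densities $\nu$ which are comparable with a decreasing radial function $f$. They assume a scaling condition (L1) on the symbol and the condition (L2) below, and they prove the following.
\begin{itemize}
\item One has $g_\alpha\asymp\nu$ at infinity for all $\alpha>0$ exactly when $r^{-1}\log f(r)\to0$.
\item Let $f(r)=e^{-\kappa r}h(r)$, where $\kappa>0$, $h$ decreases and $r^{-1}\log h(r)$ eventually increases to $0$. Then $g_\alpha\asymp\nu$ at infinity if $\alpha$ exceeds an explicit threshold. For the other values of $\alpha$ there are exponential upper bounds and, if $\nu$ is radial, two-sided bounds which match up to factors $e^{\pm\epsilon|x|}$.
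\end{itemize}
This leaves the question of \emph{the actual size of $g_\alpha(r\theta)$ for a given $\alpha$ and a given direction $\theta$}.

Let $\nu$ be a symmetric L\'evy density on $\Rd$ of infinite mass, and let $\{\mu_t,\,t\ge0\}$ be the convolution semigroup with exponent $\Psi(u)=\int(1-\cos u\cdot y)\nu(y)\,dy$. Each $\mu_t$, $t>0$, has a density \cite[Theorem 27.7]{Sato}, which may be unbounded. We use the lower semicontinuous version $p_t=p_{t/2}*p_{t/2}$. Our only standing assumption is the following condition from \cite{KSS}.
\begin{itemize}
\item[\bfseries(L2)] There is a decreasing \textbf{profile} $f:(0,\infty)\to(0,\infty)$ with $C_0^{-1}f(|x|)\le\nu(x)\le C_0f(|x|)$, and
\[
K_f(r):=\sup_{|x|\ge1}\frac1{f(|x|)}\int_{|y|>r,\,|x-y|>r}f(|x-y|)f(|y|)\,dy\longrightarrow0,\qquad r\to\infty.
\]
\end{itemize}
Put
\[
\kappa=-\lim_{r\to\infty}\frac{\log f(r)}r,\qquad
\omega_r(\xi)=\int_{|y|\le r}(\cosh\xi\cdot y-1)\,\nu(y)\,dy,\qquad \omega=\omega_\infty .
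\]
By Lemma \ref{l:prof}, $\kappa$ exists in $[0,\infty)$, and $\omega$ is finite and continuous for $|\xi|\le\kappa$ and infinite elsewhere.

\begin{theorem}[comparability with the L\'evy density]\label{t:1}
Assume \textup{(L2)}.
\begin{enumerate}
\item For every $\epsilon>0$ there is $C$ such that
\[
p_t(r\theta)\le Ce^{(\omega(\kappa\theta)+\epsilon)t}f(r),\qquad r\ge1,\ \theta\in\Sp,\ t>0.
\]
\item Let $\alpha>0$ and $\theta\in\Sp$. Then $g_\alpha(r\theta)\asymp f(r)$, $r\ge1$, if and only if $\alpha>\omega(\kappa\theta)$. Moreover, $g_\alpha\asymp\nu$ on $\{|x|\ge1\}$ if and only if $\alpha>\max_\theta\omega(\kappa\theta)$.
\end{enumerate}
\end{theorem}

This contains Theorems 1.1 and 1.3 of \cite{KSS}, and it needs neither (L1) nor a condition on $h$. For instance, it applies to $\Psi(u)=\log(1+|u|)$.

From now on in this section let $\kappa>0$. Define
\[
W_\alpha=\{\xi:\omega(\xi)\le\alpha\},\qquad N_\alpha(x)=\max_{\xi\in W_\alpha}\xi\cdot x .
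\]
The set $W_\alpha$ is compact and strictly convex, so for $x=\theta\in\Sp$ there is a unique maximizer $\xi_\alpha(\theta)$. We define the \textbf{prefactor} $F_\alpha$, the function $\ell$ and its moments by
\[
g_\alpha(r\theta)=F_\alpha(r,\theta)\,\frac{e^{-rN_\alpha(\theta)}}{r^{(d-1)/2}},\qquad
f(r)=\ell(r)\,\frac{e^{-\kappa r}}{r^{(d-1)/2}},\qquad I_j=\int_1^\infty s^j\ell(s)\,ds .
\]
The case $F_\alpha\asymp1$ is known as \textbf{Ornstein--Zernike decay}. If $I_1<\infty$, then $\nabla\omega$ extends continuously to $|\xi|=\kappa$.

\begin{theorem}[rate and Ornstein--Zernike decay]\label{t:2}
Assume \textup{(L2)} with $\kappa>0$, and let $\alpha>0$.
\begin{enumerate}
\item For every $\epsilon>0$ we have $c_\epsilon e^{-\epsilon r}\le F_\alpha(r,\theta)\le C$ for all $r\ge1$ and $\theta\in\Sp$.
\item For every $\epsilon>0$ we have $F_\alpha(r,\theta)\asymp1$, uniformly in $r\ge1$ and in $\theta$ with $|\xi_\alpha(\theta)|\le\kappa-\epsilon$.
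\item Let $\xi=\xi_\alpha(\theta)$ satisfy $|\xi|=\kappa$. Then $F_\alpha(r,\theta)\asymp1$, $r\ge1$, if all of the following hold:
\[
\omega(\xi)=\alpha;\qquad I_1<\infty;\qquad \nabla\omega(\xi)\text{ is parallel to }\theta;\qquad \xi=\kappa\theta\ \text{ or }\ I_2<\infty .
\]
In every other case $F_\alpha(r,\theta)\to0$ as $r\to\infty$.
\end{enumerate}
\end{theorem}

The rate in \cite[Theorem 1.2]{KSS} is $\gamma_\alpha(\theta)=\max\{s:s\theta\in W_\alpha\}$. It is strictly smaller than $N_\alpha(\theta)$ unless $\xi_\alpha(\theta)$ is parallel to $\theta$. For radial $\nu$ we get $g_\alpha(x)\asymp|x|^{-(d-1)/2}e^{-\gamma_\alpha|x|}$ below the threshold, and at the threshold this holds if and only if $I_1<\infty$.

Theorems \ref{t:1} and \ref{t:2} give the exact order of $g_\alpha(r\theta)$, except possibly when $\theta$ is \textbf{critical}, by which we mean that $|\xi_\alpha(\theta)|=\kappa$ and $\omega(\xi_\alpha(\theta))=\alpha$. To treat these directions, and the transitions between the regimes, we assume that $\ell$ is power-like.
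\begin{itemize}
\item[\bfseries(S)] $\kappa>0$, and there are $0<a_1\le a_2$ and $C$ such that
\[
C^{-1}(s/r)^{-1-a_2}\le\ell(s)/\ell(r)\le C(s/r)^{-1-a_1},\qquad s\ge r\ge1.
\]
\end{itemize}
A profile with this property satisfies (L2), see Section \ref{s:heat}. Put
\[
M_j(r)=1+\int_1^\infty(s\wedge r)^j\ell(s)\,ds,\qquad j=1,2,
\]
and for $t\ge1$ let $\rho_t$ be the unique solution of $tM_2(\rho)=\rho^2$. If $\ell(s)\asymp s^{-1-a}$, then $\rho_t$ has order $t^{1/a}$, $\sqrt{t\log(1+t)}$ or $\sqrt t$, according as $a<2$, $a=2$ or $a>2$.

\begin{theorem}[heat kernel]\label{t:3}
Assume \textup{(S)}. For $t\ge1$ and $|x|\ge1$ let $\xi$ maximize $\xi\cdot x-t\omega(\xi)$, and put $z=x-t\nabla\omega_{\rho_t}(\xi)$ and $\Sigma=t\nabla^2\omega_{\rho_t}(\xi)$. Then, with constants independent of $t$ and $x$,
\begin{equation}\label{e:heat}
p_t(x)\asymp e^{-\xi\cdot x+t\omega(\xi)}\left[\frac{\exp\left(-\frac12z\cdot\Sigma^{-1}z\right)}{\sqrt{\det\Sigma}}+\frac{t\,\ell(\rho_t+|z|)}{(t+|x|)^{(d-1)/2}}\right].
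\end{equation}
For $t\le1$ and $|x|\ge1$ we have $p_t(x)\asymp tf(|x|)$.
\end{theorem}

Integration in $t$ gives a two-sided estimate of $g_\alpha(x)$ which is uniform in $\alpha>0$ and $|x|\ge1$. We now evaluate it along a critical direction $\theta$. Write $\xi=\xi_\alpha(\theta)=\kappa\e$. We show in Section \ref{s:conv} that
\begin{equation}\label{e:cone}
\theta=\e\quad\text{if }I_1=\infty,\qquad\quad \theta=\tau_1\nabla\omega(\xi)+\tau_2\e\ \text{ with }\tau_1,\tau_2\ge0\quad\text{if }I_1<\infty .
\end{equation}
Let $v(r)$ be the component of $\nabla\omega_r(\xi)$ orthogonal to $\e$.

\begin{theorem}[critical directions]\label{t:4}
Assume \textup{(S)}, let $\theta$ be critical and let $r\ge2$.
\begin{enumerate}
\item If $v(\cdot)\equiv0$, in particular if $\nu$ is radial, then $F_\alpha(r,\theta)\asymp1/M_1(r)$.
\item Let $\ell(s)\asymp s^{-1-a}$ with $a>0$. For $a>\frac12$ the limit $v=\lim_{r\to\infty}v(r)$ exists, and
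\[
F_\alpha(r,\theta)\asymp
\begin{cases}
r^{a-1}, & a<\frac12,\ \text{ or }\ \frac12<a<1,\ v=0,\\
r^{-1/2}(1+|v(r)|)^{-2}, & a=\frac12,\\
1/\log r, & a=1,\ v=0,\\
1, & a>1,\ v=0,\\
r^{-a}, & a>\frac12,\ v\ne0,\ \theta=\e,\\
r^{1/2-a}, & a>1,\ v\ne0,\ \tau_1>0,\ \tau_2>0,\\
r^{1/2}/\rho_r, & a>1,\ v\ne0,\ \tau_2=0.
\end{cases}
\]
\end{enumerate}
\end{theorem}

By \eqref{e:cone} this list is exhaustive. Hence the order of $g_\alpha(r\theta)$ is known for all $\alpha$ and $\theta$ whenever $f(r)\asymp r^{-\delta}e^{-\kappa r}$ at infinity and $\delta>(d+1)/2$. This is the whole range of $\delta$ allowed by (L2), cf.\ \cite[Example 2.3]{KSS}. For profiles outside (S) we do not determine how fast $F_\alpha$ tends to zero in critical directions.

The closest work apart from \cite{KSS} concerns lattice models with exponentially decaying interactions. Aoun, Ioffe, Ott and Velenik \cite{AIOV} found a direction-dependent threshold, the saturation point. Under additional assumptions, the two-point function has Ornstein--Zernike decay on one side of it \cite{AIOV,AOV1} and decays like the interaction on the other \cite{AIOV,AOV2}. Theorem \ref{t:2}.b) and the formula for $N_\alpha$ are continuum versions of known results, obtained by the usual tools of subadditivity and exponential tilting; see also \cite{NS,LS}. At the saturation point, Aoun and Khettabi \cite{AK} proved Ornstein--Zernike bounds for one-dimensional Ising models. They conjectured the same in all dimensions for rapidly decaying corrections, and asked for a classification of the possible behaviours. Theorems \ref{t:2}.c) and \ref{t:4} give such a classification for L\'evy operators. At $\alpha=\omega(\kappa\theta)$, Ornstein--Zernike decay requires $\theta$ to be a stationary point of $\omega(\kappa\,\cdot)$ on the sphere, however fast $\ell$ decays. In \cite{AOV1} this decay is expected throughout the non-saturated regime. The analogue of that statement is false in our setting, see Example \ref{x:2}.

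The large-time heat kernel estimates for tempered jumps in \cite{CKK,Sz} have different constants in the exponents of the upper and the lower bound. The structure of \eqref{e:heat}, a Gaussian term plus the contribution of one big jump, is familiar from heavy-tailed random walks \cite{DDS}. Green functions of such walks in several dimensions were studied by Berger \cite{Be}.

Section \ref{s:app} contains applications and examples, and Section \ref{s:conv} the general tools. Theorems \ref{t:1} and \ref{t:2} are proved in Section \ref{s:gen}, Theorem \ref{t:3} in Section \ref{s:heat}, and Theorem \ref{t:4} in Section \ref{s:crit}. Bound states are treated in Section \ref{s:bound}.

\subsection*{Notation}
We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Positive definite matrices are compared as quadratic forms. Constants may depend on $\nu$ and, where $\alpha$ occurs, on $\alpha$. In statements about a single direction they may depend on that direction. The mass of a density $n$ is $|n|$, and $B_r(x)$ is the open ball. Given $\xi\ne0$ we put $\e=\xi/|\xi|$ and write $y=y_1\e+y_\perp$ with $y_\perp\perp\e$. Finally, $\tf(x)=f(1\vee|x|)$ and $h(s)=s^{-(d-1)/2}\ell(s)$.

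\section{Applications to bound states and examples}\label{s:app}

Let $L$ be the operator with symbol $-\Psi$ and let $H=-L+V$ be the form sum. We keep the hypotheses of \cite{KSS} on the potential.
\begin{itemize}
\item[\bfseries(H)] $V\le0$ is locally integrable, tends to $0$ at infinity, and is form-bounded with respect to $-L$ with relative bound less than one. Outside a fixed ball, $e^{-tH}u$ is continuous and bounded for all $u\in L^2$ and $t>0$.
\end{itemize}
A \textbf{bound state} is an $L^2$-eigenfunction $\varphi$ with eigenvalue $\lambda<0$. If $\lambda_0=\inf\sigma(H)<0$ is an eigenvalue, its eigenfunction $\varphi_0$, the \textbf{ground state}, can be taken strictly positive \cite[Theorem XIII.44]{RS}.

\begin{corollary}\label{c:bound}
Assume \textup{(L2)} and \textup{(H)}. The following hold for large $|x|$ and large $r$.
\begin{enumerate}
\item $|\varphi(x)|\lesssim g_{|\lambda|-\epsilon}(x)$ for every $\epsilon\in(0,|\lambda|)$, and $\varphi_0(x)\gtrsim g_{|\lambda_0|}(x)$. Consequently, $r^{-1}\log\varphi_0(r\theta)\to-N_{|\lambda_0|}(\theta)$, and $\varphi_0(r\theta)\asymp f(r)$ if and only if $|\lambda_0|>\omega(\kappa\theta)$.
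\item If $\int^\infty\sup_{|y|\ge s}|V(y)|\,ds<\infty$, then $|\varphi(x)|\lesssim g_{|\lambda|}(x)$ and $\varphi_0(x)\asymp g_{|\lambda_0|}(x)$.
\end{enumerate}
\end{corollary}

\begin{example}[relativistic operators]
Let $\Psi(u)=(|u|^2+m^{2/\beta})^{\beta/2}-m$ with $0<\beta<2$. Here $\kappa=m^{1/\beta}$, $a=\beta/2$, and the threshold is $m$. The prefactor has order $1$ for $\alpha<m$, order $r^{\beta/2-1}$ for $\alpha=m$, and order $r^{-\beta/2-1}$ for $\alpha>m$. The middle case agrees with the classical asymptotics of the Bessel kernel $g_m$. Under the condition in Corollary \ref{c:bound}.b), the same three estimates hold for the ground state, with $\alpha=|\lambda_0|$.
\end{example}

\begin{example}[an open set of critical directions]\label{x:2}
Let $d=2$ and $\nu(y)=(2+\cos(2\arg y))f(|y|)$, where $f(s)=s^{-3}$ for $s\le1$ and $f(s)=s^{-3/2-a}e^{-s}$ for $s>1$, with $a>1$. Then $\kappa=1$ and $\omega(\cos\psi,\sin\psi)=c_0+c_2\cos2\psi$ with $c_2>0$. If $|\alpha-c_0|<c_2$, there are four unit vectors $\e$ with $\omega(\e)=\alpha$, and $v\ne0$ at each of them. All directions $\theta$ strictly between $\e$ and $\nabla\omega(\e)$ are critical, and
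\[
g_\alpha(r\theta)\asymp r^{-a}e^{-r\,\e\cdot\theta}.
\]
The rate is strictly smaller than $\kappa$, but the power is not the Ornstein--Zernike power $r^{-1/2}$. As the proof shows, the main contribution comes from paths which drift along $\nabla\omega(\e)$ and make one long jump along $\e$.
\end{example}

\begin{example}[(L2) cannot be replaced by $K_f(1)<\infty$]
Let $d=1$ and, for $k\ge4$,
\[
f_k(x)=A_k^{-1}e^{-2^k|x|/A_k}(1+|x|/A_k)^{-2},\qquad \nu_k(x)=|x|^{-1}\I_{\{|x|\le1\}}+\sum_{j=4}^kf_j(x),\qquad \nu=\lim_k\nu_k .
\]
We have $|f_k|\le2^{1-k}$ and $f_k*f_k\le Cf_k$. If $A_k$ grows fast enough, then $f_j*f_k\le2^{2-j}f_k$ for $j<k$, because $f_k(x-y)\le f_k(x)e^{(2^k+2)|y|/A_k}$. So $\nu$ is its own profile, $K_f(1)<\infty$, and $r^{-1}\log\nu(r)\to0$.

The density $\nu_k$ satisfies (L2), with threshold at least $\int(\cosh(2^ky/A_k)-1)f_k(y)\,dy>\frac12$. By Theorem \ref{t:1}, its resolvent kernel with $\alpha=\frac12$ exceeds $k\nu_k$ at some $x_k\ge k$. Choose the later $A_j$ so large that $\nu(x_k)\le2\nu_k(x_k)$. Since $|\nu-\nu_k|\le\frac14$, we get $g_{1/4}(x_k)\ge k\nu(x_k)/2$.
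\end{example}

\section{Convolution semigroups}\label{s:conv}

We assume (L2) throughout. Parts of the first lemma appear in \cite{KS19,KSS}.

\begin{lemma}\label{l:prof}
\begin{enumerate}
\item $\tf(x+y)\asymp\tf(x)$ for $|y|\le1$. Moreover, $\tf*\tf\asymp\tf$, and $\tf(x)\tf(y)\lesssim\tf(x+y)$ for all $x,y$.
\item $\kappa$ exists and is finite, and $\tf(r\theta-y)\le C_\epsilon\tf(r\theta)(1+e^{(\kappa+\epsilon)\theta\cdot y})$ for all $\epsilon>0$, $r\ge0$, $\theta$ and $y$.
\item $\omega$ is finite and continuous on $\{|\xi|\le\kappa\}$ and infinite elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Fix $r$ with $K_f(r)<\infty$. Restricting the integral in (L2) to $B_1((r+3)x/|x|)$ gives $f(|x|-r-2)\lesssim f(|x|)$ for large $|x|$. This is the first claim, and together with $K_f(r)<\infty$ it gives the second. For the third, restrict the integral defining $\tf*\tf(x+y)$ to $B_1(x)$.

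b) The limit exists by a) and Fekete's lemma. With $s=(\theta\cdot y)_+\wedge r$ we have $\tf(r\theta-y)\le\tf((r-s)\theta)\lesssim\tf(r\theta)/\tf(s\theta)$, and $\tf(s\theta)\ge c_\epsilon e^{-(\kappa+\epsilon)s}$.

c) The integral $\int e^{\xi\cdot y}\tf(y)\,dy$ is finite for $|\xi|<\kappa$ and for $\xi=0$, and infinite for $|\xi|>\kappa$. By a), its square is at most a constant times itself. So it is bounded where it is finite, and by Fatou's lemma it is finite for $|\xi|=\kappa$. Since $\tf$ is radial, $\omega_r\to\omega$ uniformly on the closed ball.
\end{proof}

Let $\mathring p_t$ be the density belonging to the L\'evy density $\nu\I_{\{|y|\le1\}}$. The next lemma is the bound of Knopova and Schilling \cite[Theorem 6]{KnS} without the factor $\mathring p_t(0)$, which may be infinite here. It allows us to dispense with (L1).

\begin{lemma}\label{l:small}
For $t>0$, $|\xi|\le M$ and a.e.\ $|x|>\frac12$ we have $\mathring p_t(x)\le C_M(1\wedge t)e^{-\xi\cdot x+t\omega_1(\xi)}$.
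\end{lemma}

\begin{proof}
For $k\ge0$ the set $\{|y|\le1:f(|y|)\ge2^kf(1)\}$ is a ball $B^k$ of radius $r_k$, and $\sum_k2^k\I_{B^k}\asymp\nu$ on the unit ball. Hence $\nu\I_{\{|y|\le1\}}=\sum_k\nu_k$ with symmetric $\nu_k\asymp2^k\I_{B^k}$, uniformly in $k$. Realize the $\nu_k$ by independent compound Poisson processes. Condition on the least $k$ for which the $k$th process jumps in $[0,t]$, and on its first jump time $\tau$. Put $r=r_k$.

The position at time $t$ is the sum of this jump, whose density is $\lesssim r^{-d}\I_{B^k}$, and of an independent symmetric variable $Y$ with L\'evy density $n=(t-\tau)\nu_k+t\sum_{j>k}\nu_j$. So its conditional density at $x$ is $\lesssim r^{-d}\,\Pp(|Y-x|\le r)$. The density $n$ lives on $B^k$ and is comparable with a radial function. Let $s^2=\int|y|^2n(y)\,dy\lesssim t$ and $\sigma=r\vee s$.

Tilt the law of $Y$ by $e^{\zeta\cdot y}$, where $r|\zeta|\le M+1$. This changes $n$ by a bounded factor. By Esseen's inequality \cite{Es}, the tilted law gives each ball of radius $r$ mass at most $Cr^d\int_{|u|\le1/r}e^{-cs^2|u|^2}du\lesssim(r/\sigma)^d$. The conditional density is therefore $\lesssim\sigma^{-d}e^{-\zeta\cdot x}\,\Ee e^{\zeta\cdot Y}$.

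If $\sigma>1$, take $\zeta=\xi$ and use $\Ee e^{\xi\cdot Y}\le e^{t\omega_1(\xi)}$. If $\sigma\le1$, take $\zeta=\xi+x/(\sigma|x|)$ and use $\log\Ee e^{\zeta\cdot Y}\lesssim s^2|\zeta|^2\lesssim1$. In both cases the bound is $\lesssim(1\wedge\sigma^2)e^{-\xi\cdot x+t\omega_1(\xi)}$. Finally, $\Ee\sigma^2\lesssim t+t\sum_kr_k^2|\nu_k|\lesssim t$.
\end{proof}

Fix a smooth radial probability density $\chi$ supported in $B_1(0)$, and put $q_t=\mu_t*\chi$.

\begin{lemma}\label{l:comp}
\begin{enumerate}
\item $\mu_t*\tf(s\theta)\le C_\epsilon e^{(\omega(\kappa\theta)+\epsilon)t}\tf(s\theta)$ for all $\epsilon,t>0$, $s\ge0$ and $\theta\in\Sp$.
\item $p_t(x)\asymp tf(|x|)$ for $t\le1$ and $|x|\ge1$. For fixed $t_0$ we have $q_t\asymp\tf$, $1\le t\le t_0$.
\item For $t\ge1$ we have $q_t\asymp\mu_t*\tf$ and, if $|x|\ge1$ and $|\xi|\le\kappa$,
\begin{equation}\label{e:pq}
q_t(x)\lesssim p_t(x)\lesssim q_t(x)+e^{-c(t+|x|)}e^{-\xi\cdot x+t\omega(\xi)}.
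\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $\bar\nu_r=\nu\I_{\{|y|>r\}}$ and $K=C_0^3K_f(r)$. By \cite[Lemma 3.3]{KSS}, which assumes only (L2),
\[
\bar\nu_r^{*n}(x)\le C(r)\,n\,(K\vee|\bar\nu_r|)^{n-1}\tf(x)
\]
for $|x|\ge1$. For $|x|<1$ this is obvious. So the compound Poisson factor of $\mu_t$, convolved with $\tf$, is at most $C(r)(1+t)e^{Kt}\tf$. Applying Lemma \ref{l:prof}.b) to the other factor, we get
\[
\mu_t*\tf(s\theta)\le C(r,\delta)(1+t)\,e^{Kt+t\omega_r((\kappa+\delta)\theta)}\tf(s\theta).
\]
Choose first $r$ large and then $\delta$ small.

b), c) Split off from $\nu$ the finite L\'evy density $\tf/C_0$, and keep only the event that it produces exactly one jump. The rest of the process is tight for $t\le t_0$, so $p_t\gtrsim t\tf$ for these $t$. With a), this gives $q_t\asymp\mu_t*\tf\asymp\tf$ for $1\le t\le t_0$. Convolving the case $t=1$ with $\mu_{t-1}$ gives $q_t\asymp\mu_t*\tf\lesssim p_t$ for all $t\ge1$.

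For the upper bounds write $p_t=\sum_{n\ge0}\frac{t^n}{n!}S_t*\bar\nu_1^{*n}$ with $S_t=e^{-t|\bar\nu_1|}\mathring p_t$. Since $\bar\nu_1\lesssim\tf\lesssim\tf*\bar\nu_1$, we have $p_t-S_t\lesssim(1\wedge t)\,\mu_t*\tf$. Lemma \ref{l:small}, applied to $\xi+cx/|x|$ with a small $c$, gives
\[
S_t(x)\lesssim(1\wedge t)e^{-c(t+|x|)}e^{-\xi\cdot x+t\omega(\xi)}.
\]
For b) take $\xi=\kappa x/|x|$. These bounds hold a.e. The upper ones extend to every point by lower semicontinuity, and the lower ones by $p_t=p_{t/2}*p_{t/2}$.
\end{proof}

For $|\xi|\le\kappa$ the \textbf{tilted} measures $\mu_t^\xi(dy)=e^{\xi\cdot y-t\omega(\xi)}\mu_t(dy)$ form a convolution semigroup with L\'evy density $\nu^\xi(y)=e^{\xi\cdot y}\nu(y)$. Once the jumps longer than $r$ are removed, the mean is $t\nabla\omega_r(\xi)$ and the covariance is $t\nabla^2\omega_r(\xi)$. With $q_t^\xi=\mu_t^\xi*\chi$ we have
\begin{equation}\label{e:tilt}
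q_t(x)\asymp e^{-\xi\cdot x+t\omega(\xi)}q_t^\xi(x).
\end{equation}
Let $0<\kappa/2\le|\xi|\le\kappa$. For $|y|=s\ge1$,
\begin{equation}\label{e:shape}
\nu^\xi(y)\asymp h(s)e^{-(\kappa-|\xi|)s}e^{-|\xi|(s-y_1)},\qquad s-y_1\ge|y_\perp|^2/(2s).
\end{equation}
We integrate over the sphere, using the symmetry of $\nu$ for the lower bound, and find for $j\ge0$
\begin{equation}\label{e:polar}
\int_{|y|=s}|y_\perp|^j\nu^\xi\lesssim s^{j/2}\ell(s)e^{-(\kappa-|\xi|)s},\qquad
\int_{|y|=s}y_1\,\nu^\xi\asymp s\,\ell(s)e^{-(\kappa-|\xi|)s}.
\end{equation}

We can now check \eqref{e:cone}. If $I_1<\infty$, then $\nabla\omega$ is continuous on the closed ball by \eqref{e:polar}, and \eqref{e:cone} is the Lagrange condition. If $I_1=\infty$, then \eqref{e:polar} shows that, as $|\xi|\uparrow\kappa$, the length of $\nabla\omega(\xi)$ tends to infinity and its angle with $\xi$ tends to zero. Suppose that $\theta$ is critical and $w=\theta-\e\ne0$. Then $w\cdot\theta>0>w\cdot\e$. For small $\epsilon>0$, convexity gives $\omega(\xi+\epsilon w)\le\alpha+\epsilon w\cdot\nabla\omega(\xi+\epsilon w)<\alpha$. This contradicts the choice of $\xi$.

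The last tool is a uniform local limit theorem. For a L\'evy density $n$ with finite second moment, let $k[n]$ be the convolution of $\chi$ with the centred infinitely divisible law with L\'evy density $n$ and no Gaussian part. Let $A\ge\mathrm{Id}$ be a symmetric matrix. We call $n$ \textbf{$A$-spread}, with constants $c_0>0$ and $\beta\in(0,2]$, if
\[
\psi_n(u):=\int(1-\cos u\cdot y)\,n(y)\,dy\ge
\begin{cases}c_0\min\{|Au|^2,|Au|^\beta\},&|u|\le1,\\ c_0\|A\|^\beta,&|u|>1.\end{cases}
\]

\begin{lemma}\label{l:llt}
Let $n$ be $A$-spread. The constants below depend only on $d$, $\chi$, $c_0$, $\beta$ and $M$.
\begin{enumerate}
\item $k[n]\le C/\det A$.
\item Let also $\int|A^{-1}y|^2n\le1/c_0$. For every $M$ there are $c,\delta>0$ such that, if $\|A^{-1}\|+\int|A^{-1}y|^3n\le\delta$, then $k[n](z)\ge c/\det A$ for $|A^{-1}z|\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\det A\cdot k[n]$ as a Fourier integral. The region $|u|>1$ contributes at most $C\|A\|^de^{-c_0\|A\|^\beta}$, which is bounded and tends to zero with $\delta$. In the rest substitute $w=Au$. The integrand is dominated by $\exp(-c_0\min\{|w|^2,|w|^\beta\})$, which proves a). As $\delta\to0$, Taylor's formula shows that the rescaled characteristic function differs by $o(1)$, locally uniformly, from that of the normal law with the same covariance. This covariance lies between $2c_0\mathrm{Id}$ and $c_0^{-1}\mathrm{Id}$, and b) follows by dominated convergence.
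\end{proof}

If $n$ has bounded support and $|\eta|$ is bounded, then tilting gives
\begin{equation}\label{e:ktilt}
k[n](z)\asymp e^{-\eta\cdot z+\Phi(\eta)}\,k[e^{\eta\cdot y}n](z-\nabla\Phi(\eta)),\qquad\Phi(\eta)=\int(e^{\eta\cdot y}-1-\eta\cdot y)\,n(y)\,dy .
\end{equation}

\section{General profiles}\label{s:gen}

Put $G=G_\alpha=\int_1^\infty e^{-\alpha t}q_t\,dt$. Lemmas \ref{l:prof} and \ref{l:comp} show that
\begin{equation}\label{e:G}
G(x+y)\asymp G(x)\ \text{ for }|y|\le1,\qquad \tf\lesssim G\asymp G*\tf\asymp g_\alpha*\chi .
\end{equation}
Moreover, $\int e^{\xi\cdot y}G(y)\,dy$ is finite exactly when $\omega(\xi)<\alpha$.

\begin{lemma}\label{l:G}
$G(x)\ge c_\epsilon e^{-N_\alpha(x)-\epsilon|x|}$ for all $\epsilon>0$ and $x$, and $g_\alpha\asymp G$ on $\{|x|\ge1\}$.
\end{lemma}

\begin{proof}
If $\kappa=0$, then $N_\alpha=0$ and the lower bound follows from $G\gtrsim\tf$. Let $\kappa>0$. Write $U(dy)=g_\alpha(y)\,dy$, and let $\tau$ be the time at which the L\'evy process hits $B_1(x)$. The strong Markov property gives $U(B_1(x))\le\alpha^{-1}\Ee e^{-\alpha\tau}$ and $U(B_2(x+y))\ge\Ee e^{-\alpha\tau}\,U(B_1(y))$. By \eqref{e:G}, $G(x)G(y)\lesssim G(x+y)$.

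Hence $N(x)=-\lim_{r\to\infty}r^{-1}\log G(rx)$ exists and is sublinear. By \eqref{e:G} it is finite, and the convergence is uniform on $\Sp$. So $N$ is the support function of a compact convex set $W$, and $\int e^{\xi\cdot y}G(y)\,dy$ is finite in the interior of $W$ and infinite outside $W$. The convex set $\{\omega<\alpha\}$ has non-empty interior and closure $W_\alpha$. Therefore $W=W_\alpha$ and $N=N_\alpha$.

Now integrate \eqref{e:pq} with $\xi=\xi_\alpha(x/|x|)$. The last term contributes $\lesssim e^{-c|x|-N_\alpha(x)}\lesssim G(x)$, and the times $t\le1$ contribute $\lesssim\tf\lesssim G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Part a) is Lemma \ref{l:comp} with $\xi=\kappa\theta$. By integration it gives the sufficiency in b), since always $g_\alpha\gtrsim\tf$.

Let $\alpha\le\omega(\kappa\theta)$, so that $\kappa>0$, and let $0<b<\kappa$. The function $r\mapsto e^{br}\tf(r\theta)$ tends to zero. Choose $r_n\in[0,n]$ where it is at most twice its infimum over $[0,n]$. Then $r_n\to\infty$, and $\tf((r_n-s)\theta)\ge\frac12e^{bs}\tf(r_n\theta)$ for $0\le s\le r_n$. For fixed $y$ and large $n$ we have $|r_n\theta-y|\le r_n-\theta\cdot y+1$. By $G\gtrsim G*\tf$ and Fatou's lemma,
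\[
\limsup_{r\to\infty}\frac{G(r\theta)}{f(r)}\ge c\int_{\theta\cdot y\ge0}e^{b\,\theta\cdot y}G(y)\,dy,
\]
where $c$ does not depend on $b$. The right-hand side tends to infinity as $b\uparrow\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
The lower bound in a) is Lemma \ref{l:G}. Let $x=R\theta$, where we may assume that $R$ is large. Let $\xi=\xi_\alpha(\theta)$, and let $X$ be the L\'evy process with laws $\mu_t^\xi$. By \eqref{e:tilt},
\begin{equation}\label{e:F}
F_\alpha(R,\theta)\asymp R^{(d-1)/2}\int_1^\infty e^{-(\alpha-\omega(\xi))t}q_t^\xi(x)\,dt .
\end{equation}
Since $\xi\cdot\theta=N_\alpha(\theta)\ge c$, we have $x_1\asymp R$ and $\omega(\xi)\ge c$, uniformly in $\theta$. From $\Ee e^{-\xi\cdot X_t}=e^{-t\omega(\xi)}$ we get
\begin{equation}\label{e:left}
\Pp(\e\cdot X_t\le s)\le e^{\kappa s-ct},\qquad s\ge0.
\end{equation}

\emph{Step 1: the upper bound.} We claim that
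\begin{equation}\label{e:slab}
q_t^\xi(x)\lesssim R^{-(d-1)/2}\,\Pp(|\e\cdot X_t-x_1|\le1)+e^{-c(t+R)}.
\end{equation}
This is trivial for $d=1$. Otherwise write $X_t=Y_t+\sum_iy^{(i)}$, where the sum is compound Poisson with intensity $te^{\xi\cdot y}(\nu\wedge C_0\tf)$, and $Y$ is independent of it and has jumps of length at most one. Let $Z=\sum_i(1+|y_1^{(i)}|)$.

Condition on $Y_t$, on the number of jumps and on all $y_1^{(i)}$. By Lemma \ref{l:prof}.a), $\tf(y)\asymp\tf(y_1\e)$ for $|y_\perp|^2\le1+|y_1|$. So the $y_\perp^{(i)}$ are independent, with densities $\lesssim(1+|y_1^{(i)}|)^{-(d-1)/2}$. If independent vectors in $\mathbb R^k$ have densities bounded by $b_i$, then their sum has a density bounded by $C_k(\sum_ib_i^{-2/k})^{-k/2}$, see \cite{BC}. Hence the event $Z>\delta R$ contributes at most the first term in \eqref{e:slab}.

If $Z\le\delta R$ and $|X_t-x|\le1$, then $\e\cdot Y_t\ge x_1-1-\delta R$. For $0<b\le1$ we have $\Ee e^{b\,\e\cdot Y_t-Z}\le e^{(Cb-c)t}$. Markov's inequality, with first $b$ and then $\delta$ small, gives the second term.

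By \eqref{e:left} and the strong Markov property, the expected time which $\e\cdot X$ spends in an interval of length $2$ is uniformly bounded. This proves a).

\emph{Step 2: lower bounds.} Suppose that $\omega(\xi)=\alpha$ and that $X_1$ has a finite mean $m=\nabla\omega(\xi)$. Write $X=X'+X''$ with independent summands, where $X'$ is compound Poisson with L\'evy density $c\I_{B_1(0)}$ and $c$ is small. Let $k_t=k[ct\I_{B_1(0)}]$, so that $q_t^\xi(x)=\Ee k_t(x-X_t'')$. Lemma \ref{l:llt} with $A=\sqrt t\,\mathrm{Id}$ and \eqref{e:ktilt} give, for every $M$ and large $t$,
\begin{equation}\label{e:kt}
c_Mt^{-d/2}\I_{\{|w|\le M\sqrt t\}}\le k_t(w)\le Ct^{-d/2}e^{-|w|/\sqrt t}.
\end{equation}
Suppose that $x=Tm$. For $F_\alpha\gtrsim1$ it is then enough that $X''$ spends an expected time $\gtrsim\sqrt R$ in $B_{M\sqrt R}(x)$ during $[T/2,2T]$, for some $M$.

In b), the Lagrange condition gives $\omega(\xi)=\alpha$ and $x=Tm$. Here $m$ and the covariance of $X''_1$ are uniformly bounded, and $m\cdot\xi\ge\alpha$, so $T\asymp R$. Chebyshev's inequality for $|t-T|\le\sqrt T$ proves the claim.

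Under the four conditions in c) we also have $x=Tm$. By \eqref{e:polar}, the component of $X''$ orthogonal to $\theta$ is centred and square integrable. By Kolmogorov's inequality, its supremum over $[0,2T]$ is $O(\sqrt R)$ in probability. The random walk $(\theta\cdot X''_n)$ has a finite positive mean. So it first exceeds $R$ at a time $T(1+o(1))$, and its overshoot is tight \cite[XI.4, XII.2]{Fe}. In the next $\sqrt R$ units of time, $X''$ moves by $O(\sqrt R)$ in probability. The claim follows.

\emph{Step 3: the other cases in c).} If $\omega(\xi)<\alpha$, then $F_\alpha\to0$ by \eqref{e:F}, \eqref{e:slab} and dominated convergence. If $I_1=\infty$, then $\e\cdot X_1$ has mean $+\infty$, and $F_\alpha\to0$ by \eqref{e:slab} and the renewal theorem \cite[XI.9]{Fe}, applied to $\e\cdot X$ at Poisson times.

Let $\omega(\xi)=\alpha$ and $I_1<\infty$. For small $\epsilon$, the probability that $\e\cdot X$ reaches $x_1-1$ before time $\epsilon R$ tends to zero. By \eqref{e:slab}, \eqref{e:left} and the strong Markov property, the times $t\notin[\epsilon R,R/\epsilon]$ contribute $o(1)$ to \eqref{e:F}. Let $\pi_j(R)$ be the probability that $X''$ visits $B_{j\sqrt R}(x)$ before time $R/\epsilon$. Since $\e\cdot X''$ is transient, the expected time in this ball after the first visit is $\lesssim j\sqrt R$. By \eqref{e:kt}, the remaining times contribute $\lesssim\sum_{j\ge1}je^{-cj}\pi_j(R)$. So it suffices to show that $\pi_j(R)\to0$ for every $j$.

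If $m$ is not parallel to $\theta$, this is the law of large numbers. Otherwise $x=Tm$, $m_\perp\ne0$ and $I_2=\infty$. The component $X''_\perp$ has finite variance. So, up to an event of arbitrarily small probability, a visit can occur only at a time $T+O(\sqrt R)$, and it forces $|\e\cdot X''_T-x_1|\le M\sqrt T$ for some $M$. Let $\psi$ be the real part of the exponent of $\e\cdot X''$. By Esseen's inequality, the last event has probability $\lesssim\int_{-1}^1\exp(-T\psi(u/(M\sqrt T)))\,du$. This tends to zero, because $I_2=\infty$ implies $\psi(u)/u^2\to\infty$ as $u\to0$.
\end{proof}

\section{The heat kernel}\label{s:heat}

Assume (S). If $|x|\ge1$ and $1\le|y|\le|x-y|$, then $f(|x-y|)\lesssim f(|x|)e^{\kappa y\cdot x/|x|}$. Hence $K_f(r)\lesssim\int_r^\infty\ell$ by \eqref{e:polar}, and (L2) holds.

Put $\beta=a_1\wedge1$. For $s\ge r\ge1$, integration of (S) gives $\int_r^\infty\ell\asymp r\ell(r)$, $M_j(r)\asymp1+\int_1^ru^j\ell(u)\,du$ and
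\begin{equation}\label{e:M}
M_2(s)\lesssim(s/r)^{2-\beta}M_2(r),\qquad M_1(s)\lesssim(s/r)^{1-\beta/2}M_1(r).
\end{equation}
Also $M_2(r)\le rM_1(r)$. Write $\rho=\rho_t$ and $\sigma^2=tM_1(\rho)$. It follows that $\sqrt t\le\rho\lesssim t^{1/\beta}$, $\rho_{2t}\lesssim\rho_t$, and
\begin{equation}\label{e:rho}
\sigma\le\rho\le\sigma^2,\qquad\epsilon_t:=t\int_\rho^\infty\ell\le1,\qquad tM_2(r)\gtrsim r^2(\rho/r)^\beta\quad(1\le r\le\rho).
\end{equation}
In the next three lemmas $\kappa/2\le|\xi|\le\kappa$. Put $r_\xi=1\vee(\kappa-|\xi|)^{-1}\in[1,\infty]$. Let $A_r$ act as $\sqrt{tM_2(r)}$ along $\e$ and as $\sqrt{tM_1(r)}$ on $\e^\perp$, and let
\[
Q_s=\{y:\ s/4\le y_1\le s/2,\ |y_\perp|\le\sqrt s/2\}\subset B_s(0),\qquad s\ge1.
\]

\begin{lemma}\label{l:spread}
Let $1\le r\le\rho\wedge r_\xi$.
\begin{enumerate}
\item If $n\gtrsim t\nu^\xi$ on $Q_s$ for $1\le s\le r$, then $n$ is $A_r$-spread, with constants independent of $t,r,\xi$.
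\item $t\int_{|y|\le r}|A_r^{-1}y|^j\nu^\xi\lesssim(r/\rho)^{\beta(j-2)/2}$ for $j=2,3$. If $r=r_\xi$, the integral may be taken over $\Rd$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) On $Q_s$ we have $\nu^\xi\gtrsim h(s)$. By scaling, the mean of $1-\cos u\cdot y$ over $Q_s$ is $\gtrsim1\wedge(s^2u_1^2+s|u_\perp|^2)$. We use $s=1$, and we also integrate against $ds/s$. This gives
\[
\psi_n(u)\gtrsim t(1\wedge|u|^2)+t\int_1^r\bigl(1\wedge(s^2u_1^2+s|u_\perp|^2)\bigr)\ell(s)\,ds .
\]
For $|u|>1$ this is $\gtrsim t\gtrsim\rho^\beta\ge\|A_r\|^\beta$. For $|u|\le1$ it is
\[
\gtrsim tu_1^2M_2(r\wedge|u_1|^{-1})+t|u_\perp|^2M_1(r\wedge|u_\perp|^{-2}).
\]
Now use \eqref{e:M}, $r^2\lesssim tM_2(r)$ and $r\lesssim tM_1(r)$.

b) By \eqref{e:polar}, the integral is $\lesssim(r^2/tM_2(r))^{(j-2)/2}+(r/tM_1(r))^{(j-2)/2}$. If $r=r_\xi$, the exponential factor in \eqref{e:polar} gives the same bound for $|y|>r$. The second term is at most the first, and \eqref{e:rho} applies.
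\end{proof}

In the next two lemmas we fix $\epsilon_1\in(0,1)$ and assume that $r_\xi\ge\epsilon_1\rho$ and that $t\ge t_0$ is large. Put
\[
A=A_\rho,\qquad n=t\nu^\xi\I_{\{|y|\le\rho\}},\qquad k=k[n],\qquad \Sigma=t\nabla^2\omega_\rho(\xi).
\]
Then $\det A=\rho\sigma^{d-1}$. Lemma \ref{l:spread} with $r=\epsilon_1\rho$ and \eqref{e:polar} show that $n$ is $A$-spread and that $\Sigma\asymp A^2$. Let $\mathcal N$ be the centred normal density with covariance $\Sigma$. For $z\in\Rd$ put
\[
D_1=\rho+|z_1|,\qquad D_2=\sqrt{\sigma^2+D_1},\qquad J(z)=t\,\ell(D_1)D_2^{-(d-1)}.
\]
Let $b=1+a_2+(d-1)/2$. Since $D_2^2/\sigma^2\le2D_1/\rho$,
\begin{equation}\label{e:J}
J(z)\det A\gtrsim\epsilon_t(\rho/D_1)^b\ge\epsilon_t(1+|A^{-1}z|)^{-b}.
\end{equation}

\begin{lemma}\label{l:gauss}
For every $M$ we have $k(z)\le C_Me^{-M|A^{-1}z|}/\det A$. Moreover, $k+J\asymp\mathcal N+J$.
\end{lemma}

\begin{proof}
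For $|y|=s\le\rho$ and $w\ge0$ we have $w|y_\perp|/\sigma\le\frac\kappa4(s-y_1)+Cw^2\rho/\sigma^2$. So \eqref{e:shape} gives, for $j=2,3$,
\begin{equation}\label{e:mom}
\int|A^{-1}y|^je^{w|A^{-1}y|}n(y)\,dy\lesssim e^{Cw+Cw^2\rho/\sigma^2}\left[\frac t{\sigma^j}+t\int_1^\rho\Bigl(\frac s\rho+\frac{\sqrt s}\sigma\Bigr)^j\ell(s)\,ds\right].
\end{equation}
For $j=2$ the bracket is bounded. Choose $\eta$ with $|A\eta|=M$ and $\eta\cdot z=M|A^{-1}z|$. Then $\Phi(\eta)\le C_M$, and $e^{\eta\cdot y}n$ is $A$-spread by Lemma \ref{l:spread}. The first claim follows from \eqref{e:ktilt} and Lemma \ref{l:llt}.a).

The density $\mathcal N$ satisfies the same bound. Fix a small $\delta>0$. By \eqref{e:J}, both $k(z)$ and $\mathcal N(z)$ are $\lesssim J(z)$ if $\epsilon_t$ is bounded below, and also if $|A^{-1}z|\ge\delta\log(1/\epsilon_t)$; in the latter case take $M=1+1/\delta$. It remains to prove $k(z)\asymp\mathcal N(z)$ when $\epsilon_t$ is small and $|A^{-1}z|\le\delta\log(1/\epsilon_t)$.

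Put $B=\epsilon_t^{-1/(1+a_2)}$, which is large, and $r=\rho/B$. Since $\epsilon_t\gtrsim\rho^{-a_2}$, we have $1\le r\le r_\xi$. By (S), $t\int_r^\infty\ell\lesssim\epsilon_tB^{a_2}=1/B$. Hence
\[
\rho^2\le tM_2(r)+C\rho^2/B,\qquad\sigma^2\le tM_1(r)+C\rho/B .
\]
This shows that $A_r\asymp A$ and that $\rho^2\le2r\sigma^2$, i.e.\ $\rho/\sigma^2\le2/B$. Splitting the integral at $r$, we see that for $j=3$ the bracket in \eqref{e:mom} is $\lesssim B^{-1/2}$.

Now take $\eta=\Sigma^{-1}z$ and $w=|A\eta|\le C\delta\log B$. Then $|\eta|\le w/\sigma$ is bounded. If $\delta$ is small, the left-hand side of \eqref{e:mom} with $j=3$ is $\lesssim B^{-1/4}$. By Taylor's formula, as $B\to\infty$,
\[
\Phi(\eta)=\tfrac12z\cdot\Sigma^{-1}z+o(1),\qquad|A^{-1}(z-\nabla\Phi(\eta))|=o(1),
\]
and $\int|A^{-1}y|^je^{\eta\cdot y}n$ is bounded for $j=2$ and $o(1)$ for $j=3$. On $Q_s$ with $s\le r$ we have $|\eta\cdot y|\lesssim w/B$, so $e^{\eta\cdot y}n$ is $A$-spread. Lemma \ref{l:llt} and \eqref{e:ktilt} give $k(z)\asymp\mathcal N(z)$.
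\end{proof}

\begin{lemma}\label{l:main}
Let $x\in\Rd$ and $z=x-t\nabla\omega_\rho(\xi)$.
\begin{enumerate}
\item $q_t^\xi(x)\le k(z)+CJ(z)e^{-|z_\perp|/D_2}$.
\item If $0\le z_1\le Mr_\xi$ and $|z_\perp|\le MD_2$, then $q_t^\xi(x)\asymp\mathcal N(z)+J(z)$. Here $t_0$ and the constants depend on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $\eta=z_\perp/(|z_\perp|D_2)-4\e/(\kappa D_2^2)$, where the first term is omitted if $z_\perp=0$. Then $|A\eta|\lesssim1$ and $\eta\cdot z\ge|z_\perp|/D_2-4/\kappa$. From
\[
|y_\perp|/D_2\le\tfrac\kappa8(|y|-y_1)+4|y|/(\kappa D_2^2)
\]
we get $\eta\cdot y\le\frac\kappa4(|y|-y_1)$, as $D_2$ is large. Put
\[
\Gamma(w)=Ce^{-|A^{-1}w|}/\det A,\qquad \bar n(y)=Ch(|y|)e^{-\kappa(|y|-y_1)/4}\I_{\{|y|>\rho\}}.
\]
Then $e^{\eta\cdot w}k(w)\le\Gamma(w)$, $e^{\eta\cdot y}\nu^\xi(y)\le\bar n(y)$ for $|y|>\rho$, and $t|\bar n|\lesssim\epsilon_t\le1$. Counting the jumps longer than $\rho$, we find
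\[
q_t^\xi(x)\le k(z)+e^{-\eta\cdot z}\sum_{j\ge1}\frac{t^j}{j!}\,\Gamma*\bar n^{*j}(z).
\]
If $z=w+y^{(1)}+\dots+y^{(j)}$, then $|w_1|\ge|z_1|/2$, or else some $|y^{(i)}|\ge s:=\rho\vee(D_1/4j)$. By \eqref{e:J}, the first case contributes $\lesssim\epsilon_te^{-|z_1|/2\rho}/\det A\lesssim J(z)$ to the sum.

For the second case let $\bar n_s=\bar n\I_{\{|y|\ge s\}}$. We have $\sup\bar n_s\lesssim h(s)$, and $\int\bar n_s\,dy_\perp\lesssim\ell(s)$ for every $y_1$; for $y_1\le s/2$ this integral is exponentially small. Also $\int\Gamma\lesssim1$ and $\int\sup_{w_\perp}\Gamma\,dw_1\lesssim\sigma^{-(d-1)}$. Therefore
\[
\Gamma*\bar n_s\lesssim\min\{h(s),\ell(s)\sigma^{-(d-1)}\}\lesssim j^b\,\ell(D_1)D_2^{-(d-1)}.
\]
So the second case contributes $\lesssim J(z)\sum_jj^{b+1}C^j/j!\lesssim J(z)$.

b) The probability of no jump longer than $\rho$ is bounded below, so $q_t^\xi(x)\gtrsim k(z)$. By a) and Lemma \ref{l:gauss}, it remains to show that $q_t^\xi(x)\gtrsim J(z)$.

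Let $r=\delta\rho$ with $\delta\le\epsilon_1$, and put $z'=x-t\nabla\omega_r(\xi)$ and $\sigma_r^2=tM_1(r)$. We have $t\int_r^\infty\ell\le C_\delta$. By \eqref{e:polar},
\[
z_1\le z_1'\le z_1+C_\delta\rho,\qquad|z'_\perp-z_\perp|\le C_\delta\sqrt\rho,\qquad\sigma^2\le\sigma_r^2+C_\delta\rho .
\]
So there is $u\perp\e$ with $|u|\le C_\delta\sqrt{D_1}$ and $|z'_\perp-u|\le M\sigma_r$. Consider the set
\[
E=\{y:\ r<y_1-z_1'<2r,\ |y_\perp-u|\le\sigma_r\wedge\sqrt{D_1}\}.
\]
For $y\in E$ we have $|A_r^{-1}(z'-y)|\le M+C$, where $C$ does not depend on $\delta$. Let $k_r=k[t\nu^\xi\I_{\{|y|\le r\}}]$. By Lemmas \ref{l:spread} and \ref{l:llt}, we can fix $\delta$ and then $t_0$ so that $k_r(z'-y)\gtrsim1/\det A_r$ on $E$. On $E$ we also have $|y|>r$, $y_1\asymp D_1\lesssim r_\xi$ and $|y_\perp|^2\lesssim D_1$, so $\nu^\xi(y)\gtrsim h(D_1)$. The event that exactly one jump is longer than $r$ now gives
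\[
q_t^\xi(x)\gtrsim t\int_Ek_r(z'-y)\nu^\xi(y)\,dy\gtrsim t\,h(D_1)\bigl(1\wedge\sqrt{D_1}/\sigma\bigr)^{d-1}\asymp J(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
The case $t\le1$ is Lemma \ref{l:comp}.b). The bracket in \eqref{e:heat} is $\gtrsim(t+|x|)^{-C}$. By \eqref{e:pq} and \eqref{e:tilt}, it is enough to compare it with $q_t^\xi(x)$. For $t\le t_0$ we have $\xi\cdot x=\kappa|x|+O(1)$, $z=x+O(1)$ and $\Sigma\asymp\mathrm{Id}$, so both are comparable with $h(|x|)$. Let $t\ge t_0$. The Lagrange condition reads $x=t\nabla\omega(\xi)+\tau\e$, where $\tau\ge0$, and $\tau=0$ if $|\xi|<\kappa$. The case $|\xi|=\kappa$ occurs only if $I_1<\infty$. Thus
\[
z=\tau\e+t\int_{|y|>\rho}y\,\nu^\xi(y)\,dy .
\]

\emph{Case 1: $r_\xi\le\epsilon_1\rho$.} For large $t_0$ this includes $|\xi|<\kappa/2$. Put $\tilde A=\sqrt t\,\mathrm{Id}$ if $|\xi|<\kappa/2$, and $\tilde A=A_{r_\xi}$ otherwise. If $\epsilon_1$ is small and $t_0$ is large, both parts of Lemma \ref{l:llt} apply to $t\nu^\xi$ and $\tilde A$. This is obvious for $|\xi|<\kappa/2$ and follows from Lemma \ref{l:spread} otherwise. So $q_t^\xi(x)=k[t\nu^\xi](0)\asymp1/\det\tilde A$.

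For the same reasons $\Sigma\asymp\tilde A^2$. Since $t\int_{|y|>\rho}\nu^\xi\lesssim1$, the Cauchy--Schwarz inequality gives $|\tilde A^{-1}z|\lesssim1$. So the first term in the bracket is $\asymp1/\det\tilde A$. The second is $\lesssim1/\det\tilde A$, because $t\ell(\rho)\lesssim1/\rho$, and $t+|x|\gtrsim tM_1(r_\xi)$ by \eqref{e:polar}.

\emph{Case 2: $r_\xi>\epsilon_1\rho$.} By \eqref{e:polar} and $\epsilon_t\le1$ we have $0\le z_1\lesssim r_\xi$ and, by the Cauchy--Schwarz inequality, $|z_\perp|^2\lesssim z_1$. So Lemma \ref{l:main}.b) applies, and $D_1\asymp\rho+|z|$. Finally, $t\,\e\cdot\nabla\omega_\rho(\xi)\asymp t|\nabla\omega_\rho(\xi)|\asymp\sigma^2$, and so $D_2^2\asymp t+|x|$.
\end{proof}

\section{Critical directions}\label{s:crit}

\begin{proof}[Proof of Theorem \ref{t:4}]
Let $x=R\theta$ with $R$ large. We use \eqref{e:F} with $\omega(\xi)=\alpha$. The times $t\le t_0$ contribute $\lesssim\ell(R)$, which is dominated by each of the claimed orders. For $t\ge t_0$ we use Lemma \ref{l:main} with $r_\xi=\infty$. Put $s(t)=t\,\e\cdot\nabla\omega_{\rho_t}(\xi)\asymp\sigma^2$. Then
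\[
z_1=x_1-s(t),\qquad z_\perp=x_\perp-tv(\rho_t),\qquad D_2^2\asymp R+s(t).
\]
By \eqref{e:polar}, $|v(r')-v(r)|\lesssim\int_r^{r'}\sqrt u\,\ell(u)\,du$. In b) this gives
\begin{equation}\label{e:v}
tv(\rho)=O(\sqrt\rho)\quad(a<\tfrac12),\qquad\quad tv(\rho)=tv+O(\sqrt\rho)\quad(a>\tfrac12).
\end{equation}

\emph{Case 1: part a), or $a<\frac12$, or $a>\frac12$ and $v=0$.} Here $\theta=\e$ by \eqref{e:cone}, and $|z_\perp|\lesssim\sigma$. We have to show that $F_\alpha\asymp1/M_1(R)$. Write $s=s(t)$. From $\rho\lesssim s$ and $M_1(s)\le M_1(\rho)+s/t$ we get $t\asymp s/M_1(s)$. Since $s(t)/t$ increases, $dt\lesssim ds/M_1(s)$. Define $T$ by $s(T)=R$.

For $T-c\rho_T/M_1(R)\le t\le T$ we have $t\ge T/2$ and, by \eqref{e:polar}, $0\le z_1\lesssim\rho_T$. So $q_t^\xi(x)\gtrsim\mathcal N(z)\gtrsim\rho_T^{-1}R^{-(d-1)/2}$ on this interval, which gives the lower bound.

For the upper bound let $P(u)=M_2(u)/u^3$. Both terms in Lemma \ref{l:main}.a) are $\lesssim tP(D_1)D_2^{-(d-1)}$, because $\rho^2\le tM_2(D_1)$ and $\ell\lesssim P$. So we must bound $\int tP(D_1)\,dt$. The range $s\le R/2$ gives $\lesssim T^2P(R)\lesssim1/M_1(R)$. By \eqref{e:M}, the range $R/2\le s\le2R$ gives
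\[
\lesssim\frac T{M_1(R)}\int_{\rho_T}^\infty P(u)\,du\lesssim\frac{TM_2(\rho_T)}{M_1(R)\rho_T^2}=\frac1{M_1(R)}.
\]
The range $s\ge2R$ gives $\lesssim\int_R^\infty M_2(s)s^{-2}M_1(s)^{-2}ds$. This is $\lesssim1/M_1(R)$, since $M_1(s)\asymp1+\int_1^sM_2(u)u^{-2}du$ by Fubini's theorem.

\emph{Case 2: $a=\frac12$.} Here $\theta=\e$, $\rho\asymp s(t)\asymp t^2$, $\epsilon_t\asymp1$ and $D_1\asymp D_2^2\asymp R+t^2$. By Lemmas \ref{l:gauss} and \ref{l:main} and \eqref{e:J},
\[
q_t^\xi(x)\lesssim t\,h(R+t^2)\,e^{-\delta|z_\perp|/D_2},\qquad0<\delta\le\tfrac12 .
\]
Put $w=1+|v(R)|\lesssim\log R$ and $t=u\sqrt R$. Then $|v(\rho_t)-v(R)|\lesssim1+|\log u|$. For $u\le1$ this gives $|z_\perp|=tw+O(\sqrt R)$, so these times contribute $\lesssim Rh(R)w^{-2}$ to $\int q_t^\xi(x)\,dt$. Lemma \ref{l:main}.b) for $t\le c\sqrt R/w$ gives the matching lower bound. For $u\ge1$ we have $|z_\perp|/D_2\ge cw-C(1+\log u)$ and $h(R+t^2)\lesssim u^{-3}h(R)$. If $\delta$ is small, these times contribute $\lesssim Rh(R)e^{-c\delta w}$. Hence $F_\alpha\asymp R\ell(R)w^{-2}$.

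\emph{Case 3: $a>\frac12$ and $v\ne0$.} If $\theta=\e$, put $\tau_1=0$ and $\tau_2=1$. Let $T=\tau_1R$. By \eqref{e:v}, $z_\perp=(T-t)v+O(\sqrt\rho)$. So both terms in Lemma \ref{l:main}.a) carry a factor $e^{-c|t-T|/D_2}$. We have $s(t)\lesssim t^{2-c}$, and $s(t)\asymp t$ if $a>1$. Hence, for a small $\delta>0$, the times with $|t-T|>R^{1/2+\delta}$ contribute less than any power of $R$. For the other times $D_2\asymp\sqrt R$ and $\rho\le R^{1-c}$.

If $\tau_2>0$, then for these times $z_1\sim\tau_2R$. So $k(z)$ is negligible and $J(z)\asymp th(R)$. Lemma \ref{l:main}, with part b) used for $|t-T|\le\sqrt R$, gives
\[
\int_{t_0}^\infty q_t^\xi(x)\,dt\asymp(T+\sqrt R)\sqrt R\,h(R).
\]
Thus $F_\alpha\asymp R^{-a}$ if $\tau_1=0$, and $F_\alpha\asymp R^{1/2-a}$ if $\tau_1>0$.

If $\tau_2=0$, then $a>1$ and $x=T\nabla\omega(\xi)$. For the times in question, Lemma \ref{l:main}.a) gives $q_t^\xi(x)\lesssim\rho_R^{-1}R^{-(d-1)/2}e^{-c|t-T|/\sqrt R}$. For $T-\sqrt R\le t\le T$ we have $0\le z_1\lesssim\rho$ and $|z_\perp|\lesssim\sigma$, so part b) gives $q_t^\xi(x)\gtrsim\rho_R^{-1}R^{-(d-1)/2}$. Thus $F_\alpha\asymp\sqrt R/\rho_R$.
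\end{proof}

\section{Decay of the bound states}\label{s:bound}

\begin{lemma}\label{l:3G}
For all $s\ge1$ and $x\in\Rd$ we have $\int_{|z|\le s}g_\alpha(x-z)G_\alpha(z)\,dz\lesssim s\,G_\alpha(x)$.
\end{lemma}

\begin{proof}
Insert $G_\alpha=\int_1^\infty e^{-\alpha t}q_t\,dt$ and split the integral at $t=Ms$. For $t\ge1$,
\[
e^{-\alpha t}g_\alpha*q_t=\int_t^\infty e^{-\alpha u}q_u\,du\le G_\alpha,
\]
so the first part is at most $MsG_\alpha(x)$. In the second part use $q_t\le\sup\chi$ and $\int_{|z|\le s}g_\alpha(x-z)\,dz\le e^{Cs}G_\alpha(x)$, which follows from \eqref{e:G}. It remains to take $M\ge C/\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:bound}]
Let $\alpha=|\lambda|$. As in \cite[Section 6]{KSS}, the starting point is the identity
\[
\varphi=g_\alpha*(|V|\varphi)\quad\text{a.e.}
\]
It follows by testing the eigenvalue equation against $g_\alpha*u$, $u\in L^2$. By the form bound and the Cauchy--Schwarz inequality, the integrals converge absolutely and $V\varphi$ is locally integrable. For $\varphi_0$ we restrict the convolution to a large ball. Then \eqref{e:G} and Lemma \ref{l:G} give the lower bound.

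For the upper bounds let $G=G_{\alpha-\epsilon}$ in a) and $G=G_\alpha$ in b). For large $r$ put
\[
\mathcal Tu=g_\alpha*(|V|\I_{\{|z|>r\}}u),\qquad u_0=g_\alpha*(|V\varphi|\I_{\{|z|\le r\}}).
\]
Then $|\varphi|\le u_0+\mathcal T|\varphi|$, and $\mathcal T$ has norm less than one on $L^2$. Hence $|\varphi|\le\sum_{n\ge0}\mathcal T^nu_0$ a.e. By (H), $V\varphi$ is bounded on $\{|z|\ge r-1\}$. Treating this set and its complement separately, we get $u_0\lesssim G_\alpha\le G$ on $\{|x|>r\}$ from \eqref{e:G} and Lemma \ref{l:G}.

We claim that $\mathcal TG\le\frac12G$ if $r$ is large. In a) this follows from $g_\alpha*G_{\alpha-\epsilon}\le\epsilon^{-1}G_{\alpha-\epsilon}$ and $V\to0$. In b) let $V^*(s)=\sup_{|y|\ge s}|V(y)|$. The layer-cake formula and Lemma \ref{l:3G} give
\[
\mathcal TG\lesssim\Bigl(rV^*(r)+\int_r^\infty V^*(s)\,ds\Bigr)G,
\]
and the factor tends to zero as $r\to\infty$. So $|\varphi|\lesssim G$ a.e.\ on $\{|x|>r\}$. Since $\varphi$ and $G$ are continuous there, the upper and the lower bound hold at every point.

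The last assertions in a) follow from Theorems \ref{t:1} and \ref{t:2}, because $(1-\epsilon/\alpha)N_\alpha\le N_{\alpha-\epsilon}\le N_\alpha$ by the convexity of $\omega$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIOV} Y. Aoun, D. Ioffe, S. Ott, Y. Velenik. Non-analyticity of the correlation length in systems with exponentially decaying interactions. \emph{Comm. Math. Phys.} 386 (2021). arXiv:2011.09802.
\bibitem{AK} Y. Aoun, K. Khettabi. On the two-point function of the Ising model with infinite range-interactions. arXiv:2302.13044.
\bibitem{AOV1} Y. Aoun, S. Ott, Y. Velenik. Ornstein--Zernike behavior for Ising models with infinite-range interactions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024). arXiv:2112.13057.
\bibitem{AOV2} Y. Aoun, S. Ott, Y. Velenik. On the two-point function of the Potts model in the saturation regime. \emph{Comm. Math. Phys.} 399 (2023). arXiv:2207.02193.
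\bibitem{Be} Q. Berger. Strong renewal theorems and local large deviations for multivariate random walks and renewals. \emph{Electron. J. Probab.} 24 (2019). arXiv:1807.03575.
\bibitem{BC} S.G. Bobkov, G.P. Chistyakov. Bounds on the maximum of the density for sums of independent random variables. \emph{J. Math. Sci.} 199 (2014).
\bibitem{CMS} R. Carmona, W.C. Masters, B. Simon. Relativistic Schr\"odinger operators: asymptotic behavior of the eigenfunctions. \emph{J. Funct. Anal.} 91 (1990).
\bibitem{CKK} Z.-Q. Chen, P. Kim, T. Kumagai. Global heat kernel estimates for symmetric jump processes. \emph{Trans. Amer. Math. Soc.} 363 (2011).
\bibitem{DDS} D. Denisov, A.B. Dieker, V. Shneer. Large deviations for random walks under subexponentiality: the big-jump domain. \emph{Ann. Probab.} 36 (2008).
\bibitem{Es} C.G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968).
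\bibitem{Fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.
\bibitem{KSS} K. Kaleta, R.L. Schilling, P. Sztonyk. Decay of resolvent kernels and Schr\"odinger eigenstates for L\'evy operators. arXiv:2502.20210.
\bibitem{KS19} K. Kaleta, P. Sztonyk. Spatial asymptotics at infinity for heat kernels of integro-differential operators. \emph{Trans. Amer. Math. Soc.} 371 (2019).
\bibitem{KnS} V. Knopova, R.L. Schilling. Transition density estimates for a class of L\'evy and L\'evy-type processes. \emph{J. Theoret. Probab.} 25 (2012). arXiv:0912.1482.
\bibitem{LS} Y. Liu, G. Slade. Crossover from subcritical to critical decay: random walk, self-avoiding walk, percolation. arXiv:2605.15545.
\bibitem{NS} P. Ney, F. Spitzer. The Martin boundary for random walk. \emph{Trans. Amer. Math. Soc.} 121 (1966).
\bibitem{RS} M. Reed, B. Simon. \emph{Methods of Modern Mathematical Physics IV}. Academic Press, 1978.
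\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{Sz} P. Sztonyk. Estimates of densities for L\'evy processes with lower intensity of large jumps. \emph{Math. Nachr.} 290 (2017). arXiv:1505.04831.
\end{thebibliography}

\end{document}
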